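\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CFt}{\chi^t_{CF}}

\title{A Tight Bound for Conflict-Free Colouring of Subsets\\ with Respect to Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-subset conflict-free colouring of a hypergraph gives colours to the $t$-element sets of vertices, so that each hyperedge with more than $t$ vertices contains a $t$-set whose colour is not repeated there. For $n$ points in the plane, axis-parallel rectangles and $t\ge2$, Jartoux, Keller, Smorodinsky and Yuditsky proved that $O(t^2\log^2 n)$ colours suffice. We determine the correct order of magnitude in both parameters.

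(i) The pairs of any $n$ points can be coloured with $O(\log n)$ colours so that every axis-parallel rectangle with at least two of the points contains a uniquely coloured pair.

(ii) For all $2\le t<n$, the $t$-subsets can be coloured in this way with $O(\log(n-t+1))$ colours, where the implied constant is absolute.

(iii) This is optimal up to a constant factor for every point set with distinct $x$-coordinates.
\end{abstract}

\section{Introduction}

Let $H=(V,\E)$ be a hypergraph. A colouring of $V$ is \emph{conflict-free} (CF) if in each nonempty hyperedge some colour occurs exactly once. The notion comes from frequency assignment in wireless networks~\cite{ELRS}. Jartoux, Keller, Smorodinsky and Yuditsky~\cite{JKSY} extended it from vertices to sets of vertices.

\begin{definition}[\cite{JKSY}]
A colouring of $\binom Vt$ is a \emph{$t$-subset-CF-colouring} of $H$ if, for each $h\in\E$ with $|h|>t$, some colour occurs exactly once on $\binom ht$. We write $\CFt(H)$ for the minimum number of colours in such a colouring.
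\end{definition}

The colourings that we construct have a stronger property. Their colours are ordered, and the largest colour on $\binom ht$ occurs exactly once whenever $|h|\ge t$. We call them \emph{unique-maximum} (UM) colourings of the $t$-subsets. Proper and polychromatic colourings of subsets are studied in~\cite{AKP,BDM}.

\subsection{Axis-parallel rectangles}

For a set $P$ of $n$ points in the plane, let $H(P,\R)$ be the hypergraph on $P$ whose hyperedges are the intersections of $P$ with axis-parallel rectangles. Logarithms are in base $2$.

For $t=1$, the worst-case number of colours is at least $\exp(\Omega(\sqrt{\log n}))$ by Tomon~\cite{Tomon}. It is at most $\exp(O(\log n/\log\log n))$ by Keller~\cite{Keller}, who improved the polynomial bounds of~\cite{HS,AEGR,Chan}. For $t\ge2$, it is shown in~\cite{JKSY} that $\CFt(H(P,\R))=O(t^2\log^2n)$, while intervals on a line give a lower bound of $\Omega(\log n)$ for fixed $t$. We know of no later improvement. Our main result closes this gap for all $t\ge 2$.

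\begin{theorem}\label{thm:main}
Let $2\le t<n$ and let $P$ be a set of $n$ points in the plane. Then
\[
\CFt(H(P,\R))=O(\log(n-t+1)),
\]
with an absolute implied constant, and the bound is attained by a UM-colouring. If the points of $P$ have distinct $x$-coordinates, then also $\CFt(H(P,\R))\ge\log(n-t+1)$.
\end{theorem}

The heart of the proof is the case of pairs, from which we derive the other cases.

\begin{theorem}\label{thm:pairs}
The pairs of any $n\ge2$ points in the plane have a UM-colouring with respect to axis-parallel rectangles that uses $O(\log n)$ colours.
\end{theorem}

The proof in~\cite{JKSY} first colours the points, and pays one logarithmic factor for the aspect ratios and one for the rounds of the colouring algorithm. We never colour points. Instead we give weights to pairs, and in each round we delete pairs carrying a constant fraction of the weight. Each pair keeps certain much lighter pairs from being deleted. This forces the last pairs to disappear from any rectangle to form a short monotone chain, and a single pair spans such a chain.

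Several ingredients have earlier sources. Repeated deletion of independent sets is the standard scheme of~\cite{ELRS,HS}, and exponential weights were used in it by Cheilaris, Smorodinsky and Sulovsk\'y~\cite{CSS}. Staircases in grid cells appear in~\cite{AEGR,Chan}. Lemma~\ref{lem:rank} is the usual weight-balanced search tree~\cite{Mehlhorn}. Lemma~\ref{lem:cores} is in the spirit of shallow cuttings~\cite{Matousek} and Mnets~\cite{MR}. The lower bound is the halving argument of~\cite{JKSY}, with the dependence on $t$ made explicit.

\subsection{Sparse hypergraphs}

A hypergraph has the \emph{hereditary linear Delaunay} (HLD) property with parameter $c$ if, for each $V'\subset V$, at most $c|V'|$ of the distinct sets $h\cap V'$, $h\in\E$, have size two. For such hypergraphs, \cite{JKSY} gives $\CFt(H)=O(ct^2\log|V|)$. A small change to that argument saves a factor of $t$.

\begin{proposition}\label{prop:hld}
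If $H=(V,\E)$ has the HLD property with parameter $c\ge1$, then $\CFt(H)=O(ct\log|V|)$.
\end{proposition}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains notation and elementary tools. Theorem~\ref{thm:pairs} is proved in Section~\ref{sec:pairs}, and Theorem~\ref{thm:main} in Section~\ref{sec:larger}. Section~\ref{sec:hld} proves Proposition~\ref{prop:hld}.

\section{Preliminaries}\label{sec:prelim}

A small enough perturbation of $P$ destroys no hyperedge, and only the order of the coordinates matters. For the upper bounds we therefore assume that no two points share an $x$- or a $y$-coordinate, and that all coordinates belong to $\{\frac12,\frac32,\dots,2^m-\frac12\}$, where $m=\lceil\log n\rceil$. A \emph{box} is a closed axis-parallel rectangle, and $B(S)$ is the bounding box of a set $S$.

\subsection{From few maxima to a unique maximum}

A \emph{mark} is a pair consisting of a box and a positive integer, its \emph{time}. Given a finite set of marks and a box $R$, consider the marks whose boxes lie in $R$, and let $T(R)$ be the set of those with the largest time. Let $\widehat R$ be the bounding box of the boxes of $T(R)$.

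\begin{lemma}\label{lem:merge}
Suppose that all times are at most $K$, and that for each box $R$ with $|R\cap P|\ge t$ we have $1\le|T(R)|\le L$ and $\widehat R$ is the bounding box of a $t$-subset of $P$. Then $\binom Pt$ has a UM-colouring with the colours $0,1,\dots,LK$.
\end{lemma}

\begin{proof}
Let $\tau(R)$ be the time of the marks in $T(R)$, and put $\Phi(R)=L(\tau(R)-1)+|T(R)|$. If $R'\subset R$, then $\Phi(R')\le\Phi(R)$, with equality only when $T(R')=T(R)$. Also $\widehat R\subset R$ and $T(\widehat R)=T(R)$.

For each box $B$ of the form $\widehat R$, choose one $t$-subset with bounding box $B$ and give it the colour $\Phi(B)$. All other $t$-subsets get $0$. The subset chosen for $\widehat R$ lies in $R$ and has colour $\Phi(R)$. If the subset chosen for $B$ lies in $R$ and has colour at least $\Phi(R)$, then $T(B)=T(R)$, so $B=\widehat B=\widehat R$.
\end{proof}

\subsection{Minimal hitting sets}

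We order $\mathbb R^2$ coordinatewise and write $u\vee v$ for the coordinatewise maximum. A set $Y$ \emph{hits} a set $U$ if each $u\in U$ satisfies $u\ge y$ for some $y\in Y$.

\begin{lemma}\label{lem:hit}
Let $Y$ be a finite set that hits $U$ and is inclusion-minimal with this property. Then $Y$ is an antichain. List it from left to right as $y_1,\dots,y_r$. The indices $i$ with $y_i\le u$ are consecutive for any point $u$. Moreover, there are distinct $u_1,\dots,u_r\in U$ such that $u_i\le y_{i-1}\vee y_{i+1}$ for $1<i<r$.
\end{lemma}

\begin{proof}
By minimality, for each member $y_i$ there is $u_i\in U$ that is greater than or equal to $y_i$ and to no other member of $Y$. So $Y$ is an antichain, and it descends from left to right. This gives the statement about consecutive indices. Since $u_i\ge y_i$ and $u_i\not\ge y_{i\pm1}$, the point $u_i$ is lower than $y_{i-1}$ and to the left of $y_{i+1}$.
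\end{proof}

\subsection{Cells and staircases}

A \emph{cell} is a box $D=[a2^i,(a+1)2^i]\times[b2^j,(b+1)2^j]\subset[0,2^m]^2$, where $a,b,i,j$ are integers and $1\le i,j\le m$. Its \emph{level} is $\lambda(D)=i+j$. The two axis-parallel lines through its centre define four \emph{halves} and four \emph{quadrants}. We denote the quadrants by SW, SE, NW and NE. No point of $P$ lies on these lines or on the boundary of $D$. For $S\subset P$ with $|S|\ge2$, let $D(S)$ be the smallest cell containing $S$.

A \emph{wall extension} of a box $B\subset D$ in $D$ is obtained by pushing one side of $B$ out to the corresponding side of $D$.

\begin{observation}\label{obs:cell}
Let $S'\subset S\subset P$ with $|S'|\ge2$.
\begin{itemize}
\item[(a)] The set $S$ meets two opposite quadrants of $D(S)$. In particular, $B(S)$ contains the centre of $D(S)$ in its interior.
\item[(b)] We have $D(S')\ne D(S)$ if and only if $S'$ lies in a half of $D(S)$. In this case $B(S)$ contains a wall extension of $B(S')$ in $D(S')$.
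\end{itemize}
\end{observation}

\begin{proof}
By minimality, $S$ lies in no half of $D(S)$, which gives (a). A smaller cell inside $D(S)$ lies in one of its halves, which gives the equivalence in (b). If $D(S')$ lies in, say, the right half, then the left side of $B(S)$ is to the left of the centre of $D(S)$, and hence to the left of $D(S')$.
\end{proof}

Let $Q$ be a quadrant of $D$. Its \emph{staircase} consists of the points $p\in P\cap Q$ for which the box spanned by $p$ and the centre of $D$ contains no other point of $P$. The staircase is a monotone sequence, whose first and last points are its \emph{ends}.

Let $\ell$ be an axis-parallel line. Let $\ell_0$ and $\ell_1$ be the lines through the centre of $D$ that are parallel and perpendicular to $\ell$, respectively. Among the points of $P\cap Q$ in the closed strip between $\ell$ and $\ell_0$, if there are any, let $\pi_Q(\ell)$ be the one nearest to $\ell_1$. For example, if $Q=\mathrm{SW}$ and $\ell$ is the line $x=z$, with $z$ to the left of the centre, then $\pi_Q(\ell)$ is the highest point of $P\cap Q$ with $x\ge z$. The following is immediate from the definition.

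\begin{observation}\label{obs:pi}
The point $\pi_Q(\ell)$ lies on the staircase of $Q$, and $\pi_Q(\ell)=p$ if $\ell$ passes through a point $p$ of that staircase. Suppose that a box $B\subset D$ contains a point of $P\cap Q$ and has the centre of $D$ in its interior. If $\ell$ supports one of the two sides of $B$ that meet $Q$, then $\pi_Q(\ell)$ exists and lies in $B$. If $\ell$ also supports a side of $D$, then $\pi_Q(\ell)$ is an end of the staircase.
\end{observation}

\section{Colouring pairs of points with respect to axis-parallel rectangles}\label{sec:pairs}

This section proves Theorem~\ref{thm:pairs}. We make no attempt to optimise the constants.

\subsection{Ranks}

Fix a cell $D$ and an integer $g\ge1$. Consider the cells $D'\subset D$ with $\lambda(D)-\lambda(D')\le g$, including $D$ itself. Let $\mathcal L_g(D)$ be the set of axis-parallel lines through the ends of their staircases. Let $X_g(D)$ be the set of all points $\pi_Q(\ell)$, where $Q$ is a quadrant of $D$ and $\ell\in\mathcal L_g(D)$.

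The sets $X_g(D)$ increase with $g$, and they contain the ends of the staircases of $D$. There are at most $\sum_{s=0}^g(s+1)2^s\le8^g$ cells $D'$. Each has at most $8$ ends, each end gives two lines, and each line gives at most four points. Hence
\begin{equation}\label{eq:X}
|X_g(D)|\le64\cdot8^g\le2^{9g}.
\end{equation}

\begin{lemma}\label{lem:rank}
The points of each staircase of a cell $D$ can be given \emph{ranks} in $\{0,\dots,12m\}$ so that:
\begin{itemize}
\item[(a)] every nonempty interval of the staircase has a unique point of minimum rank;
\item[(b)] a point has rank at most $1$ if and only if it is an end;
\item[(c)] for each $g\ge1$, the points that belong to $X_g(D)$ have rank at most $12g$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the ends the ranks $0$ and $1$, or just $0$ if they coincide. For any other point $p$, let $g(p)$ be the least $g\ge1$ such that $p\in X_g(D)$ or $g=m$, and give $p$ the mass $2^{-10g(p)}$. By \eqref{eq:X} and $n\le2^m$, the total mass is at most $\sum_{g\ge1}2^{-g}=1$.

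Give rank $2$ to a weighted median of these points, that is, to a point with at most half of the mass on each side. Give rank $3$ to weighted medians of the two remaining intervals, and so on. Any two points of equal rank are separated by a point of smaller rank, which gives (a). A point $p$ of rank $2+d$ lies in an interval of mass at most $2^{-d}$. Its rank is therefore at most $2+10g(p)\le12g(p)$.
\end{proof}

We fix such ranks for all staircases. The rank of a point depends on the cell.

\subsection{Arrows and their weights}

An \emph{arrow} is an ordered pair $f=(p,q)$ of distinct points of $P$ whose \emph{tail} $p$ lies on a staircase of the cell $D(f):=D(\{p,q\})$. Its \emph{head} $q$ lies in the opposite quadrant. Conversely, a staircase point of a cell $D$ and any point of $P$ in the opposite quadrant form an arrow with cell $D$. By Observations~\ref{obs:cell}(a) and~\ref{obs:pi}, every box with at least two points of $P$ contains an arrow.

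Let $\kappa(f)$ be the rank of the tail of $f$ in $D(f)$. The \emph{weight} of $f$ is
\[
\omega(f)=C^{\,\kappa(f)-13\lambda(D(f))},\qquad\text{where } C=2^{22}.
\]
We say that $f=(p,q)$ \emph{protects} an arrow $e$, and write $f\to e$, in each of the following cases.
\begin{itemize}
\item[(R1)] $e=(p',q)$, where $p'\ne p$ lies on the same staircase of $D(f)$ as $p$, and $p'$ has the minimum rank in the closed interval between $p$ and $p'$.
\item[(R2)] $\kappa(f)\ge2$ and $e=(q',p)$, where $q'$ is an end of the staircase in the quadrant of $D(f)$ that contains $q$.
\item[(R3)] $\kappa(f)\le1$ and $D(e)\supsetneq D(f)$, and the following holds with $g=\lambda(D(e))-\lambda(D(f))$. The tail of $e$ belongs to $X_g(D(e))$. The head of $e$ either belongs to $X_g(D(e))$, or equals $\pi_Q(\ell)$ for a quadrant $Q$ of $D(e)$ and a line $\ell$ supporting a side of $B(f)$.
\end{itemize}

\begin{lemma}\label{lem:weight}
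For every arrow $f$ we have $\sum_{e:\,f\to e}\omega(e)\le\omega(f)/2$.
\end{lemma}

\begin{proof}
Rule (R1) lowers the rank within the same cell. By Lemma~\ref{lem:rank}(a), each rank arises at most once on either side of $p$. So (R1) contributes at most $2\omega(f)/(C-1)$. Rule (R2) contributes at most $2\omega(f)/C$, by Lemma~\ref{lem:rank}(b).

For (R3), fix $g$. There are at most $g+1\le2^g$ choices for $D(e)$, at most $2^{9g}$ for the tail, and at most $2^{9g}+16\le2^{10g}$ for the head. By Lemma~\ref{lem:rank}(c), each such arrow has $\omega(e)\le C^{12g-13g}\omega(f)$. So (R3) contributes at most $\omega(f)\sum_{g\ge1}2^{20g}C^{-g}=\omega(f)/3$. The three contributions add up to less than $\omega(f)/2$.
\end{proof}

\subsection{The deletion algorithm}

Let $A_1$ be the set of all arrows. For $k=1,2,\dots$, as long as $A_k\ne\emptyset$, round $k$ proceeds as follows.

\begin{enumerate}
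\item Build a graph $G_k$ on $A_k$. The five \emph{start boxes} of $f\in A_k$ are $B(f)$ and its four wall extensions in $D(f)$. For each start box and each of its sides, push that side outwards, possibly by distance zero, until the box first contains an arrow of $A_k\setminus\{f\}$. If this ever happens, join $f$ to one such arrow.
\item Each arrow creates at most $20$ edges, so every subgraph of $G_k$ has a vertex of degree at most $40$. Colour $G_k$ properly with $41$ colours.
\item Call an arrow of $A_k$ \emph{free} if no arrow of $A_k$ protects it. Split the free arrows into $41\cdot4$ classes, according to their colour and to the quadrant of their cell that contains the tail. Let $\Delta_k$ be a heaviest class, and put $A_{k+1}=A_k\setminus\Delta_k$.
\end{enumerate}

\paragraph*{Analysis of the algorithm}
By Lemma~\ref{lem:weight}, the free arrows carry at least half of the weight of $A_k$. Hence $\omega(A_{k+1})\le(1-\frac1{328})\,\omega(A_k)$. There are at most $n^2$ arrows, each with weight between $C^{-26m}$ and $C^{12m}$. So the algorithm stops after $O(m)=O(\log n)$ rounds.

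If $f\in A_k$ and $f\to e$, then $e$ was not free in any of the first $k$ rounds. Thus
\begin{equation}\label{eq:outlive}
f\in A_k\ \text{ and }\ f\to e\quad\Longrightarrow\quad e\in A_{k+1}.
\end{equation}

\subsection{The last arrows in a rectangle}

\begin{lemma}\label{lem:last}
Let $R$ be a box with at least two points of $P$. Let $k$ be the last round in which $R$ contains an arrow of $A_k$, and let $F$ be the set of arrows of $A_k$ contained in $R$. Then $|F|\le5$, and the bounding box of the points of these arrows is the bounding box of a pair of points of $P$.
\end{lemma}

The rest of this subsection proves the lemma. We have $F\subset\Delta_k$, and every $f\in F$ has two properties.
\begin{itemize}
\item[(P1)] No arrow protected by $f$ lies in $R$. This follows from \eqref{eq:outlive}.
\item[(P2)] If a box $B\subset R$ is obtained from a start box of $f$ by pushing one side outwards, then $B$ contains no other arrow of $F$. Otherwise $B$ would contain a neighbour of $f$ in $G_k$. This neighbour would belong to $F$, whereas $\Delta_k$ is independent.
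\end{itemize}

The definitions above treat all directions alike. After reflecting the picture, we may assume that each arrow of $F$ has its tail in the SW quadrant of its cell. Thus the tail of $f\in F$ is the bottom-left corner of $B(f)$, and its head is the top-right corner.

\begin{claim}\label{cl:rank}
If $f\in F$ and $R$ contains a wall extension of $B(f)$ in $D(f)$, then $\kappa(f)\le1$.
\end{claim}

\begin{proof}
Let $f=(p,q)$ and suppose that $\kappa(f)\ge2$. The pushed side meets the quadrant of $p$ or the quadrant of $q$. By Observation~\ref{obs:pi}, $R$ contains an end $v$ of the staircase of that quadrant. In the first case $f\to(v,q)$ by (R1) and Lemma~\ref{lem:rank}(b). In the second case $f\to(v,p)$ by (R2). Both contradict (P1).
\end{proof}

Now take distinct $f,f'\in F$. Let $B$ and $D$ be the bounding box and the smallest cell of their points. In what follows, quadrants are quadrants of $D$. By Observation~\ref{obs:cell}(a), two opposite quadrants contain points of $P\cap B$.

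We say that $f$ \emph{owns} a side of $B$ if the corresponding side of $B(f)$ lies on the same line. We call $f$ \emph{low} if $D(f)\ne D$, and then its \emph{gap} is $\lambda(D)-\lambda(D(f))$. The same terms apply to $f'$.

By Observation~\ref{obs:cell}(b) and Claim~\ref{cl:rank}, the tail of a low arrow has rank at most $1$, so it is an end of a staircase of the arrow's own cell. Consequently:
\begin{itemize}
\item[(P3)] A low arrow of gap $g$ has $\kappa\le1$, and the left and bottom sides of its bounding box lie on lines of $\mathcal L_g(D)$.
\end{itemize}

\begin{claim}\label{cl:two}
At least one of $f,f'$ is low. Moreover, one of them owns exactly the left and bottom sides of $B$, and the other owns exactly the right and top sides.
\end{claim}

\begin{proof}
By (P2), neither arrow owns three sides. Every side has an owner, so each arrow owns exactly two sides, and no side is shared. In particular the two tails are different.

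Suppose that neither arrow is low. Then the tails lie on the SW staircase of $D$, and $B$ contains the interval between them. The point $p^*$ of minimum rank in this interval differs from one of the tails, say from that of $f=(p,q)$. Then $f\to(p^*,q)$ by (R1), contrary to (P1). So one of the arrows is low.

Next, let $Q,Q'$ be opposite quadrants that both contain points of $P\cap B$. We show the following.
\begin{itemize}
\item[$(*)$] A low arrow cannot own both a left or bottom side of $B$ that meets $Q$ and a side of $B$ that meets $Q'$.
\end{itemize}
Indeed, suppose that a low arrow of gap $g$ owns such sides, supported by lines $\ell$ and $\ell'$ respectively. By Observation~\ref{obs:pi}, $e=(\pi_Q(\ell),\pi_{Q'}(\ell'))$ is an arrow in $B$ with cell $D$. Its tail is in $X_g(D)$ by (P3). So the low arrow protects $e$ by (R3), contrary to (P1).

Two ways of dividing the sides remain to be excluded.

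\emph{Case 1: one arrow owns the left and right sides, and the other owns the bottom and top sides.} Consider a low one among them. If it owns the left and right sides, name the two opposite quadrants so that $Q$ is the one on the left. Otherwise name them so that $Q$ is the one at the bottom. Either way $(*)$ is violated.

\emph{Case 2: one arrow, say $f$, owns the left and top sides, and $f'$ owns the bottom and right sides.} If $P\cap B$ meets both SW and NE, then whichever arrow is low violates $(*)$ with $Q=\mathrm{SW}$.

Otherwise $P\cap B$ meets both NW and SE. Moreover both arrows are low, since an arrow of $F$ with cell $D$ has its points in SW and NE. Let $g$ be the larger of the two gaps, and let $\ell$ and $\ell'$ support the left and bottom sides of $B$. Applying (P3) to $f$ and to $f'$, we get $\ell,\ell'\in\mathcal L_g(D)$. So $e=(\pi_{\mathrm{NW}}(\ell),\pi_{\mathrm{SE}}(\ell'))$ is an arrow in $B$ with both points in $X_g(D)$. The arrow of gap $g$ protects $e$ by (R3), contrary to (P1).
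\end{proof}

By Claim~\ref{cl:two}, the arrows of $F$ can be ordered so that the tails increase in both coordinates and so do the heads. Hence the bounding box of their points is spanned by the first tail and the last head.

It remains to bound $|F|$. Let $D_F$ be the smallest cell containing all points of the arrows of $F$. By Claim~\ref{cl:two}, at most one arrow of $F$ has cell $D_F$. Each of the others lies in one of the four halves of $D_F$. The next claim therefore completes the proof of Lemma~\ref{lem:last}.

\begin{claim}
No half of $D_F$ contains two arrows of $F$.
\end{claim}

\begin{proof}
Suppose that $f,f'$ lie in one half, and define $B$ and $D$ as above. By Observation~\ref{obs:cell}(b), $R$ contains a wall extension $B^+$ of $B$ in $D$. Let $s$ be the side that was pushed. By Claim~\ref{cl:two}, one of the arrows, say $f$, owns the side of $B$ opposite to $s$ and one side adjacent to $s$.

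If $f$ is not low, then $B^+$ is obtained from a start box of $f$ by pushing one side. This contradicts (P2).

Suppose that $f$ is low, with gap $g$. Take opposite quadrants $Q,Q'$ containing points of $P\cap B$, named so that $s$ meets $Q$. By Observation~\ref{obs:pi}, $B^+$ contains an end $v$ of the staircase of $Q$, and $v\in X_g(D)$. It also contains $\pi_{Q'}(\ell')$, where $\ell'$ supports the side opposite to $s$. This line supports a side of $B(f)$. Hence $f\to(v,\pi_{Q'}(\ell'))$ by (P3) and (R3), contrary to (P1).
\end{proof}

\subsection{Deriving the final colouring}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Take the marks $(B(f),k)$ for all rounds $k$ and all $f\in\Delta_k$. For a box $R$ with at least two points, $T(R)$ consists of the marks of the set $F$ in Lemma~\ref{lem:last}. So Lemma~\ref{lem:merge} applies with $t=2$, $L=5$ and $K=O(\log n)$.
\end{proof}

\section{Colouring larger subsets}\label{sec:larger}

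Fix a colouring $\varphi\colon\binom P2\to\{0,\dots,K\}$ as in Theorem~\ref{thm:pairs}, with $K=O(\log n)$. The \emph{top pair} of a box is its unique pair of largest colour.

\subsection{Triples}

\begin{lemma}\label{lem:triples}
The triples of $P$ have a UM-colouring with $O(\log n)$ colours.
\end{lemma}

\begin{proof}
Call a pair $W$ \emph{dominant} if it is the top pair of $B(W)$. The top pair of any box is dominant.

The four lines supporting $B(W)$ cut the plane into nine open regions: the \emph{middle}, four \emph{strips} and four \emph{corners}. Every point of $P\setminus W$ lies in one of them. Let $H_1,\dots,H_4$ be the open half-planes that are bounded by these lines and contain the middle. A pair $f$ lies in some $H_d$ if and only if $W\not\subset B(f)$.

Each dominant pair $W$ gives \emph{labels} to some triples. A label consists of a time and one of $21$ tags.
\begin{enumerate}
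\item Let $Z$ be the middle or a strip, with $P\cap Z\ne\emptyset$. Choose $p\in P\cap Z$, nearest to $B(W)$ if $Z$ is a strip. Label $W\cup\{p\}$ with time $2\varphi(W)-1$ and with the position of $Z$ as its tag.
\item Let $1\le d\le4$ and let $f\subset H_d$ be a pair with $\varphi(f)<\varphi(W)$. If $B(W\cup f)$ is the bounding box of a triple of $P$, label one such triple with time $2\varphi(f)$ and tag $d$.
\item Let $Z$ be a corner and let $0\le k<\varphi(W)$. Choose an inclusion-minimal $Y\subset P\cap Z$ that meets $B(W\cup f)$ for every pair $f\subset Z$ of colour $k$. After a reflection making $Z$ the NE corner, $Y$ is a minimal set hitting the top-right corners of these boxes. List it as in Lemma~\ref{lem:hit}. Label $W\cup\{y_i\}$ with time $2k$, and with the position of $Z$ together with $i\bmod3$ as its tag.
\end{enumerate}
All these times are less than $2\varphi(W)$, and a box containing a triple labelled by $W$ contains $W$. Order the labels by time, and then by tag. Colour each labelled triple with its largest label, and the other triples with a dummy colour smaller than all labels. This uses $O(K)$ colours.

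\paragraph*{Correctness}
Let $R$ be a box with at least three points, and let $W$ be its top pair. Let $k^*<\varphi(W)$ be the largest colour of a pair in $R$ whose bounding box does not contain $W$. Such a pair exists: take a third point of $R$ together with a suitable point of $W$. If $W'\ne W$ is a dominant pair in $R$, then $W\not\subset B(W')$. So $\varphi(W')\le k^*$, and the labels given by $W'$ have times less than $2k^*$.

We check that $R$ contains a triple labelled by $W$ with time at least $2k^*$. If $R$ has a point of $P$ in the middle or in a strip, it contains a triple labelled by rule~1. Otherwise take a pair $f$ that attains $k^*$. Its points lie in $W$ or in corners, and not in two opposite corners. If both lie in one corner, rule~3 gives the required triple. If $f$ meets $W$, or its points lie in two adjacent corners, then $B(W\cup f)$ is the bounding box of three points, and rule~2 gives the required triple.

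So the largest label in $R$ is given only by $W$, and its time is at least $2k^*$. We show that just one triple in $R$ carries it. For rule~1 this is clear. For the other rules the time is $2k$ with $k\ge k^*$. No pair in $R\cap H_d$ has colour above $k^*$, so by the UM property of $\varphi$, each set $R\cap H_d$ contains at most one pair of colour $k$. This settles rule~2.

For rule~3, two triples with the same label would put four consecutive points of $Y$ in $R$. By Lemma~\ref{lem:hit}, $R\cap Z$ would then contain two distinct pairs of colour $k$. This is impossible, since $Z$ is contained in some $H_d$.
\end{proof}

\subsection{Subsets of size at least four}

Let $t\ge4$. The bounding box of any set of at least $t$ points is then the bounding box of a $t$-subset: keep the at most four extreme points and add further points of the set. The \emph{excess} of a box $R$ is $s(R)=|R\cap P|-t$. We first approximate from inside the boxes that contain a given point.

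\begin{lemma}\label{lem:cores}
For each $o\in P$ and each integer $j\ge0$, there is a family $\mathcal C(o,j)$ of subsets of $P$, each of size at least $t+2^j$, such that for every box $R$ containing $o$:
\begin{itemize}
\item[(a)] if $s(R)\ge9\cdot2^j$, then $R$ contains a member of $\mathcal C(o,j)$;
\item[(b)] if $s(R)<18\cdot2^j$, then $R$ contains at most $L_0=(18\cdot36)^4$ members of $\mathcal C(o,j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma=2^j$ and let $P^+=\{p\in P\setminus\{o\}:p\ge o\}$. For a point $u$, put $N(u)=\{p\in P^+:p\le u\}$. Let $U$ be the set of top-right corners of the boxes $B(S\cup\{o\})$ with $S\subset P^+$. A box containing $o$ meets $P^+$ in a set $N(u)$ with $u\in U$. For $y\in U$, it contains $N(y)$ if and only if $y\le u$.

If $|N(u)|\ge r$, then the $r$ leftmost points of $N(u)$ form a set $N(y)$ with $y\in U$ and $y\le u$. So for each $i\ge1$ we can choose an inclusion-minimal set
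\[
Y_i\subset\{y\in U:|N(y)|=i\sigma\}\quad\text{that hits}\quad\{u\in U:|N(u)|\ge(i+1)\sigma\}.
\]
Put $Y_0=\{o\}$, and call the sets $N(y)$ with $y\in\bigcup_iY_i$ \emph{pieces}. Each $N(u)$ with $u\in U$ contains a piece that misses fewer than $2\sigma$ of its points.

We claim that $N(u)$ contains at most $18\cdot36$ pieces that miss fewer than $18\sigma$ of its points. At most $18$ values of $i$ are possible. Suppose that $y_1,\dots,y_{2r+1}\le u$ are consecutive members of $Y_i$. For even $a$, Lemma~\ref{lem:hit} gives $|N(y_{a-1}\vee y_{a+1})|\ge(i+1)\sigma$. So $N(u)$ has at least $\sigma$ points strictly to the right of $y_{a-1}$ and not to the right of $y_{a+1}$. These $r$ groups are disjoint from each other and from $N(y_1)$. Hence $|N(u)|\ge(i+r)\sigma$, so $r\le17$. Thus at most $36$ members of $Y_i$ occur, and the claim follows.

Define pieces in the other three quadrants around $o$ in the same way. Let $\mathcal C(o,j)$ consist of the sets of size at least $t+\sigma$ that are the union of $\{o\}$ and one piece from each quadrant. For (a), choose in each quadrant a piece in $R$ that misses fewer than $2\sigma$ of the points of $R$ there. For (b), note that a member contained in $R$ misses at most $s(R)<18\sigma$ points of $R\cap P$, and apply the claim in each quadrant.
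\end{proof}

\begin{lemma}\label{lem:large}
For $4\le t<n$, the $t$-subsets of $P$ have a UM-colouring with $O(\log(n-t+1))$ colours.
\end{lemma}

\begin{proof}
Suppose first that $n\le4(n-t)$, so that it is enough to use $O(\log n)$ colours. For each pair $W$ fix a point $o_W\in W$. Take the following marks:
\begin{itemize}
\item $(B(S),1)$, for each $S\subset P$ with $|S|=t$;
\item $(B(W\cup S),\,2+5\varphi(W)+j)$, for each pair $W$, each $j\ge0$ and each $S\in\mathcal C(o_W,j)$.
\end{itemize}
Marks with the same box and the same time are identified. Only values of $j$ with $2^j\le n-t$ occur, so all times are $O(\log n)$.

Let $R$ be a box with $s=s(R)\ge0$. It contains a mark of time $1$. The box $\widehat R$ is the bounding box of a set of at least $t$ points, and hence of a $t$-subset. To apply Lemma~\ref{lem:merge} we only need to bound $|T(R)|$.

If $s<9$, then each side of a marked box in $R$ passes through one of the $9$ outermost points of $R\cap P$ in its direction. So $|T(R)|\le9^4$.

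Otherwise choose $j_0$ with $9\cdot2^{j_0}\le s<18\cdot2^{j_0}$, and let $W$ be the top pair of $R$. By Lemma~\ref{lem:cores}(a), $R$ contains a mark of time $2+5\varphi(W)+j_0$. A mark in $R$ coming from $W'$ and $j$ has $2^j\le s$, so $j\le j_0+4$. If $W'\ne W$, then $\varphi(W')\le\varphi(W)-1$, and this mark has a smaller time. So all marks of $T(R)$ come from $W$ and from a single $j\ge j_0$. By Lemma~\ref{lem:cores}(b), $|T(R)|\le L_0$.

Now suppose that $n>4(n-t)$. Then some $o\in P$ is not among the $n-t$ outermost points in any of the four directions. A box that misses $o$ misses at least $n-t+1$ points, so every box with at least $t$ points contains $o$. Replace the marks of the second kind by $(B(S),2+j)$ for $S\in\mathcal C(o,j)$. All times are now at most $2+\log(n-t)$. The same argument gives $|T(R)|\le L_0$, and Lemma~\ref{lem:merge} applies again.
\end{proof}

\subsection{Tightness}

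\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:pairs} and Lemmas~\ref{lem:triples} and~\ref{lem:large}, since $n\le2(n-t+1)$ for $t\in\{2,3\}$.

If the $x$-coordinates are distinct, then each interval in the left-to-right order of $P$ is a hyperedge. Let $\gamma(r)$ be the number of colours needed for the $t$-subsets of $\{1,\dots,r+t-1\}$ with respect to intervals. Then $\gamma$ is nondecreasing and $\gamma(1)=1$.

For $r\ge2$, the whole set contains a uniquely coloured $t$-subset. Let $a$ and $b$ be its least and greatest elements, so that $b-a\ge t-1$. Its colour is absent from both $\{1,\dots,b-1\}$ and $\{a+1,\dots,r+t-1\}$. These intervals have $r_1+t-1$ and $r_2+t-1$ elements, where $r_1=b-t$ and $r_2=r-a$. As $r_1+r_2\ge r-1$, we obtain $\gamma(r)\ge1+\gamma(\lfloor r/2\rfloor)$. Hence $\gamma(r)\ge\lfloor\log r\rfloor+1$, and we take $r=n-t+1$.
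\end{proof}

\section{Hypergraphs with linear Delaunay graphs}\label{sec:hld}

\begin{proof}[Proof of Proposition~\ref{prop:hld}]
It is proved in~\cite[Section~4]{JKSY} that $V$ has a colouring $\psi$ with $O(ct\log|V|)$ integers such that, in each hyperedge $h$, the $\min\{|h|,t\}$ largest colours occur exactly once each. That paper colours a $t$-subset by the sum of its values of $\psi$. We use their minimum instead. In a hyperedge with at least $t$ vertices, the $t$ vertices of largest colour form the only $t$-subset for which this minimum is as large as possible.
\end{proof}

We do not know whether the remaining factor $t$ in Proposition~\ref{prop:hld} can be removed, as it can for points and rectangles.

\end{document}
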